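\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\MM{\mathbb{M}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\CD{\mathcal{D}}
\newcommand\CF{\mathcal{F}}
\newcommand\CM{\mathcal{M}}
\newcommand\CP{\mathcal{P}}
\newcommand\CQ{\mathcal{Q}}
\newcommand\CS{\mathcal{S}}
\newcommand\CT{\mathcal{T}}
\newcommand\CU{\mathcal{U}}
\newcommand\CZ{\mathcal{Z}}

\begin{document}
\title[Narrow solutions of linear equations in the primes]{Narrow solutions of linear equations in the primes: the optimal exponent}
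\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a translation-invariant linear equation in $s\geq4$ variables. We prove that every subset of the primes up to $X$ of positive relative density contains a solution in distinct primes of diameter at most $(\log X)^{(s-1)/(s-2)+\eps}$. The exponent is best possible. For three-term progressions we obtain the optimal exponent $2\kappa$ in every sifted set of dimension $\kappa<1$. In particular, dense subsets of the sums of two squares contain three-term progressions with common difference at most $(\log X)^{1+\eps}$. The main ingredient is a relative Roth theorem that holds down to the sparse random threshold under hypotheses which an upper bound sieve can verify.
\end{abstract}

\maketitle

\section{Introduction}

Write $\CP$ for the primes and $[X]=\{1,\dots,X\}$. Green \cite{Gr} proved that subsets of $\CP$ of positive relative density contain three-term arithmetic progressions, and Green and Tao \cite{GT08} obtained progressions of every length $k$. Tao and Ziegler \cite{TZ} showed that in a dense subset of $\CP\cap[X]$ the common difference may be taken to be at most $(\log X)^{B}$ for some $B=B(k)$. They also showed that $B\geq k-1$ is necessary, and conjectured that $k-1+o(1)$ suffices. Shao obtained $B=(k-1)2^{k-2}+\eps$ in \cite{Sh17}, and recently $B=k\cdot2^{k-3}+\eps$ in \cite{Sh26}.

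The conjecture comes from comparing the primes with a random set of density $1/\log X$, and the same comparison makes a prediction for other linear patterns. Consider an equation
\begin{equation}\label{eq:main}
c_1x_1+\dots+c_sx_s=0,\qquad s\geq3,\quad c_i\in\Z\setminus\{0\},\quad c_1+\dots+c_s=0.
\end{equation}
A solution is \emph{proper} if its entries are distinct, and its \emph{diameter} is $\max|x_i-x_j|$. In a random subset of $[N]$, the threshold density at which all relatively dense subsets contain proper solutions is $N^{-(s-2)/(s-1)}$; see \cite{KLR,CG,Sch}. One therefore expects dense subsets of the primes to contain proper solutions of diameter $(\log X)^{(s-1)/(s-2)+o(1)}$. We prove this for all equations in at least four variables.

\begin{theorem}[Narrow solutions in the primes]\label{thm:primes}
Fix an equation \eqref{eq:main} with $s\geq4$, and fix $\delta,\eps>0$. For all sufficiently large $X$, every $A\subset\CP\cap[X]$ with $|A|\geq\delta X/\log X$ contains a proper solution of diameter at most
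$$(\log X)^{\frac{s-1}{s-2}+\eps}.$$
The exponent $(s-1)/(s-2)$ cannot be lowered.
\end{theorem}

For example, the exponent for $p_1+p_2+p_3=3p_4$ is $3/2$. Placing a solution inside a six-term progression and applying \cite{Sh26} gives $48$.

The method also treats three-term progressions, in every sifted set that is denser than the primes by a power of $\log X$. We say that $\CQ\subset\CP$ has \emph{dimension} $\kappa\in(0,1]$ if
$$\sum_{p\in\CQ,\ p\leq y}\frac1p=\kappa\log\log y+O(1)\qquad(y\geq3).$$
Let $\CS_\CQ(X)$ be the set of integers in $[X]$ with no prime factor in $\CQ\cap[1,\sqrt X]$.

\begin{theorem}[Narrow solutions in sifted sets]\label{thm:sifted}
Fix an equation \eqref{eq:main}, a set $\CQ$ of dimension $\kappa$, and $\delta,\eps>0$. Assume that $s\geq4$ or $\kappa<1$, and put $B=\kappa(s-1)/(s-2)$. For all sufficiently large $X$, every $A\subset\CS_\CQ(X)$ with $|A|\geq\delta X/(\log X)^\kappa$ contains a proper solution of diameter at most $(\log X)^{B+\eps}$.

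On the other hand, all proper solutions in $\CS_\CQ(X)$ of diameter at most $(\log X)^{B-\eps}$ can be destroyed by deleting $o(X/(\log X)^\kappa)$ elements.
\end{theorem}

\begin{corollary}\label{cor:squares}
Fix $\delta,\eps>0$. For all sufficiently large $X$, every set of at least $\delta X/\sqrt{\log X}$ sums of two squares in $[X]$ contains a three-term progression with common difference $1\leq d\leq(\log X)^{1+\eps}$. The exponent $1$ cannot be lowered.
\end{corollary}

The one case excluded from Theorem \ref{thm:sifted} is $s=3$, $\kappa=1$. Thus we do not prove the Tao--Ziegler conjecture itself, and we do not improve the exponent of \cite{Sh26} for progressions of primes. For $k=3$ the conjecture is exactly the endpoint of our range.

The usual Fourier-analytic transference principle cannot reach the exponent $B$. It rests on a bound $\sum_\xi|\widehat f(\xi)|^s\ll1$, where $f$ is the normalized indicator function of the set. For a set of $n$ elements in $\Z/N\Z$, Parseval's identity and H\"older's inequality show that this sum is at least $Nn^{-s/2}$. So the bound is false when $N$ is much smaller than $(\log X)^{\kappa s/(s-2)}$. For three-term progressions of primes, this is the exponent $3$ of \cite{Sh26}.

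We get below this scale by using upper bounds for correlations whose order is a power of $N$. The sieve provides such bounds, with a loss that grows with the order. The following relative theorem tolerates that loss. Its hypotheses are given in Section \ref{sec:conditions}.

\begin{theorem}[Relative Roth theorem at the random threshold]\label{thm:relative}
Fix an equation \eqref{eq:main}, $\kappa\in(0,1]$ and $\delta>0$, with $s\geq4$ or $\kappa<1$. Fix $\tau>0$ sufficiently small in terms of $s,\kappa$. Fix $\omega>0$ sufficiently small in terms of the equation, $\kappa$, $\delta$ and the constants $C_t$ in Definition \ref{def:conditions}. Let $N$ be a large prime and $n=N^{1/(s-1)+\tau+o(1)}$. Suppose that a random set $S\subset\Z/N\Z$ satisfies the $\kappa$-sieve conditions of level $\omega$ at size $n$. Then, with probability $1-O(1/N)$, every $A\subset S$ with $|A|\geq\delta n$ contains a proper solution of \eqref{eq:main} modulo $N$.
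\end{theorem}

\subsection*{Related results}

The arguments of \cite{TZ,Sh17,Sh26} use correlations of bounded order, together with the densification method of Conlon, Fox and Zhao \cite{CFZ}. Our argument is closer to the theory of sparse random sets. Capped convolutions, and their approximation by a small family through sampling, come from Conlon and Gowers \cite{CG}. The same principle underlies the container method \cite{BMS,ST}. For a truly random set one such approximation is enough. For a sifted set it only produces a somewhat denser set, and we have to iterate.

The iteration rests on a counting lemma with few test functions (Proposition \ref{prop:new}). The closest earlier result is the covering theorem for sumsets of Alon and Pham \cite{AP}; see \cite{CL} for higher sumsets. For sets of density $1/U$ in a group of order $N$, they construct families whose size has logarithm at most $\min(U^2,\sqrt N)N^{o(1)}$. For our purposes we need, and prove, the bound $UN^{o(1)}$ in three variables and $U^{1-c}N^{o(1)}$ in four. We use their Fourier sampling lemma in \eqref{eq:popular}. Other borrowed techniques are credited where they appear.

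\subsection*{Organization of the paper}

Section \ref{sec:outline} states the ingredients of the proof. Section \ref{sec:conditions} defines the sieve conditions, and Section \ref{sec:sieve} verifies them for sifted sets in a random short interval. The counting lemma is proved in Section \ref{sec:new} and the two dense model lemmas in Section \ref{sec:transference}. The theorems are deduced in Section \ref{sec:final}.

\section{Proof outline of the relative Roth theorem}\label{sec:outline}

\subsection{Notation and conventions}

Let $G=\Z/N\Z$, where $N$ tends to infinity along a sequence of primes. Objects may depend on $N$ unless they are called fixed. Averages, inner products, convolutions and norms on $G$ use the uniform probability measure. We put $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\E_xf(x)e(-x\xi/N)$. Norms of Fourier transforms use counting measure. For $a\neq0$ in $G$, write $f^{[a]}(x)=f(a^{-1}x)$.

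A \emph{density} is a non-negative function of mean $1$, and a \emph{subdensity} is a non-negative function of mean at most $1$. A \emph{trimming} of a density $g$ is a function $g^*$ with $0\leq g^*\leq g$ and $\E g^*=1-o(1)$. We say that $f\approx g$ \emph{on} a family $\CF$ if $\sup_{\phi\in\CF}|\langle f-g,\phi\rangle|=o(1)$. For tuples this is meant in each coordinate.

For a $k$-tuple $g=(g_1,\dots,g_k)$, let $\Sigma=\{x\in G^k:x_1+\dots+x_k=0\}$, and for $E\subset\Sigma$ put
$$\Lambda_E(g)=\E_{x\in\Sigma}1_{x\notin E}\prod_jg_j(x_j),\qquad
\CD_{i,E}(y)=\E_{x\in\Sigma:\,x_i=y}1_{x\notin E}\prod_{j\neq i}g_j(x_j).$$
Thus $\Lambda_E(g)=\langle g_i,\CD_{i,E}\rangle$. We omit $E$ when it is empty.

We use twice the following standard consequence of Hoeffding's inequality, which we call \emph{sampling}: a convex combination of functions $G\to[-1,1]$ is uniformly within $O(\sqrt{(\log N)/m})$ of an average of $m$ of those functions.

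\subsection{The transference ingredients}

In the next two lemmas, $s,\kappa,\tau,n,S$ are as in Theorem \ref{thm:relative}, and $\CF$ is a deterministic family of functions $G\to[-1,1]$. The first lemma gives a model whose height is governed by the number of tests.

\begin{lemma}[Dense model]\label{lem:model}
Let $H\geq1$ and $0<\eps<1$ satisfy $\log|\CF|\leq H$ and $H\eps^{-3}\leq nN^{-c}$ for some fixed $c>0$. With probability $1-O(1/N)$, for every density $f\ll(N/n)1_S$ there is a density $h\leq(H\eps^{-2})^\kappa N^{o(1)}$ with $|\langle f-h,\phi\rangle|\leq\eps$ for all $\phi\in\CF$. The same holds with $c_iS$ in place of $S$.
\end{lemma}

\begin{lemma}[The first models]\label{lem:first}
Let $\log|\CF|\leq N^{1/(s-1)}$ and $U_0=N^{\kappa(1/(s-1)+\tau)}$. With probability $1-O(1/N)$ the following holds. Let $A_1,\dots,A_s\subset S$ be disjoint sets of size $\gg n$, put $f_i=(N/|A_i|)1_{c_iA_i}$, and suppose that $\Lambda(f_1,\dots,f_s)=0$. Then there are densities $h_i\leq U_0$ with $h_i\approx f_i$ on $\CF$, and trimmings $h_i^*$ with $\Lambda(h_1^*,\dots,h_s^*)=o(1)$.
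\end{lemma}

Functions are always exchanged by the following device. For $\phi:G\to[0,1]$, put
$$h^\phi=h\cdot N^{-\max(2\phi-1,0)}.$$

\begin{lemma}[Replacement]\label{lem:replace}
Let $g_1,\dots,g_k$ be subdensities bounded by $o(N)$ with $\Lambda_E(g)=o(1)$. Let $\phi=\min(1,\CD_{i,E})$, and let $h$ be a density with $\langle h,\phi\rangle\leq\langle g_i,\phi\rangle+o(1)$. Then $h^\phi$ is a trimming of $h$, and $\Lambda_E$ remains $o(1)$ when $g_i$ is replaced by $h^\phi$.
\end{lemma}

\begin{proof}
We have $\langle h,\phi\rangle\leq\Lambda_E(g)+o(1)=o(1)$. Now use $\E(h-h^\phi)\leq2\langle h,\phi\rangle$ and $\langle h^\phi,\CD_{i,E}\rangle\leq\langle h,\phi\rangle+N^{-1}\|\CD_{i,E}\|_\infty$.
\end{proof}

\subsection{The counting lemma}

By convolving some of the functions together we will reduce to $k=\min(s,4)$ variables. Put
$$\theta=1\ \text{ if }k=3,\qquad\theta=19/20\ \text{ if }k=4.$$
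Fix a finite set $\CU$ of \emph{heights}, each of the form $N^u$ with fixed $u\in(0,1/2)$. Fix a small $\sigma>0$ and let $\ell=\lceil N^{\sigma^2}\rceil$.

When $k=4$ we need to ignore solutions in which a combination of two variables takes a very popular value. For $V\in\CU$, consider the sets $Z=\{\psi\geq V^{-1/20}\}$, where $\psi$ is an average of $\lceil V^{1/10}\log^2N\rceil$ functions of the form $\pm\cos(2\pi\xi x/N)$ or $\pm\sin(2\pi\xi x/N)$. Let $\CZ_V$ consist of those with $|Z|\leq V^{-\theta}N$. Then $\log|\CZ_V|\ll V^{1/10}\log^3N$. For subdensities $g,g'\leq V$ we have
\begin{equation}\label{eq:popular}
\{g*g'>3V^\theta\}\subset Z\quad\text{for some }Z\in\CZ_V.
\end{equation}
Indeed $\|\widehat{g*g'}\|_1\leq V$, so sampling gives $\psi$ with $\|g*g'-2V\psi\|_\infty\leq V^\theta$. The corresponding set $Z$ lies between $\{g*g'>3V^\theta\}$ and $\{g*g'\geq V^\theta\}$, and Markov's inequality bounds its size.

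A \emph{slab of height} $V$ is a set $\{x\in\Sigma:ax_i+bx_j\in Z\}$ with $i\neq j$, $a,b\in G\setminus\{0\}$ and $Z\in\CZ_V$. It has density at most $V^{-\theta}$ in $\Sigma$. When $k=3$ there are no slabs.

\begin{definition}
A $k$-tuple of densities is \emph{free} if it has trimmings $g_1^*,\dots,g_k^*$ with $\Lambda_E(g^*)=o(1)$ for some union $E$ of $O(\ell^2)$ slabs.
\end{definition}

\begin{proposition}[Counting lemma with few tests]\label{prop:new}
Fix $k\in\{3,4\}$, $\CU$ and $\gamma>0$, and let $\sigma$ be sufficiently small in terms of these. For each $U\in\CU$ there is a translation-invariant family $\CF_U$ of functions $G\to[0,1]$ with
$$\log|\CF_U|\leq U^\theta N^\gamma$$
and the following property. If $g,g'$ are $k$-tuples of densities bounded by $U$, with $g\approx g'$ on $\CF_U$, and $g$ is free, then $g'$ is free.
\end{proposition}

These results fit together as follows. A set without proper solutions has free models of height $U_0$, by Lemma \ref{lem:first}. Given free models of height $U$, we apply Lemma \ref{lem:model} to the original set with the family $\CF_U$. The new models have height about $U^{\kappa\theta}$, and they are free by Proposition \ref{prop:new}. Our assumption on $s$ and $\kappa$ says that $\kappa\theta<1$. So after boundedly many steps the height is a very small power of $N$, and Fourier analysis gives a contradiction.

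\section{The sieve conditions}\label{sec:conditions}

\begin{definition}[Sieve conditions]\label{def:conditions}
Let $C_0,C_1,\dots$ be fixed positive constants. A random set $S\subset G$ satisfies the \emph{$\kappa$-sieve conditions of level $\omega$ at size $n$} if the following hold.
\begin{enumerate}
\item (Correlations of all orders) Uniformly for non-empty $V\subset G$,
\begin{equation}\label{eq:spread}
\PP(V\subset S)\leq\Big(|V|^\kappa N^{o(1)}\frac nN\Big)^{|V|}.
\end{equation}
\item (Fourier majorant) With probability $1-O(1/N)$ there is $\nu:G\to[0,\infty)$ with $(N/n)1_S\leq C_0\nu$ and $\|\widehat\nu-1_{\{0\}}\|_\infty\leq\omega$, such that for each fixed integer $t\geq1$,
\begin{equation}\label{eq:restriction}
\E_x\,\nu(x)\Big|\sum_{\xi\in\Gamma}a_\xi e(x\xi/N)\Big|^2\leq C_t|\Gamma|^{1+1/t}
\end{equation}
whenever $|\Gamma|\leq N^{1/C_t}$ and $|a_\xi|\leq1$.
\end{enumerate}
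\end{definition}

A binomial random set satisfies \eqref{eq:spread} without the factor $|V|^\kappa$. For sifted sets the factor arises because $K$ numbers of size $X$ can be sifted simultaneously only up to about $X^{1/K}$. Condition (2) involves only small sets of frequencies, so it is compatible with the failure of the restriction estimate noted in the introduction.

We use \eqref{eq:spread} through two consequences.

\begin{lemma}\label{lem:spread}
Let $n$ be as in Theorem \ref{thm:relative}, and assume \eqref{eq:spread}. Each of the following holds with probability $1-O(1/N)$.
\begin{enumerate}
\item Given a deterministic family $\CC$ of subsets of $G$, put $K=\lceil\log(N|\CC|)\rceil$. Then $|S\cap C|\leq K+K^\kappa N^{o(1)}n|C|/N$ for all $C\in\CC$.
\item For all $y\in G$ and $I\subset[s]$ with $1\leq|I|\leq s-2$, the equation $\sum_{i\in I}c_ix_i=y$ has $O(1)$ solutions in distinct elements of $S$.
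\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho^K$ be the bound in \eqref{eq:spread} for $|V|=K$. The expected number of ordered $K$-tuples of distinct elements of $S\cap C$ is at most $(\rho|C|)^K$. If $|S\cap C|>K+e\rho|C|$ there are more than $(e\rho|C|)^K$ of them, which has probability at most $e^{-K}$. Now sum over $C$.

(2) As $\tau$ is small, $n^{s-2}\leq N^{1-c}$ for a fixed $c>0$. The probability that a given equation has $t$ pairwise disjoint solutions is at most $(n^{|I|}N^{-1+o(1)})^t$, which is below $N^{-2}$ for a large fixed $t$. Suppose that this happens for no $y$ and $I$. Then every solution meets one of fewer than $t$ given solutions. Fixing the common element and its position, we conclude by induction on $|I|$.
\end{proof}

\section{The sieve conditions for sifted sets in short intervals}\label{sec:sieve}

Let $\CQ$ have dimension $\kappa$, put $L=\log X$, and let $N$ be a prime with
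\begin{equation}\label{eq:N}
N^{\frac{s-2}{s-1}-\tau}\asymp L^\kappa.
\end{equation}
Fix $w$, let $W$ be the product of the primes in $\CQ$ up to $w$, and let $(b,W)=1$. Choose $x\in[X]$ uniformly at random subject to $x\equiv b\pmod W$. Identifying $G$ with $[N]$, define
$$S=\{y\in[N]:x+Wy\text{ has no prime factor in }\CQ\cap[1,\sqrt X]\},\qquad n=\frac W{\varphi(W)}\cdot\frac N{L^\kappa}.$$

\begin{proposition}\label{prop:sieve}
If $w$ is large in terms of $\omega$, then $S$ satisfies the $\kappa$-sieve conditions of level $\omega$ at size $n$. The constants $C_t$ do not depend on $w$ or $\omega$.
\end{proposition}

\subsection{Correlations of all orders}

We use the large sieve \cite[Theorem 7.14]{IK}: if a set of integers in an interval of length $Y$ avoids $K_p<p$ classes modulo each prime $p$, then for any $Q\geq1$ its size is
$$\ll(Y+Q^2)\Big/\sum_{d\leq Q}\mu^2(d)\prod_{p\mid d}\frac{K_p}{p-K_p}.$$
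Let $|V|=K$, $Q=X^{1/3}$ and $T=X^{1/(20K)}$. If $V\subset S$, then $(x-b)/W$ avoids $K$ classes modulo each $p\in\CQ\cap(N,T]$. Form a random squarefree $d$ by including each such prime independently with probability $K/p$. Then $\E\log d\leq2K\log T=L/10$, so $d\leq Q$ with probability at least $1/2$. Equivalently, the sum over $d$ above is at least $\frac12\prod_p(1-K/p)^{-1}$. Hence
\begin{equation}\label{eq:large-sieve}
\PP(V\subset S)\leq\Big(\frac{CK\log N}L\Big)^{\kappa K}
\end{equation}
for a constant $C$, the bound being trivial if $T\leq N$. This gives \eqref{eq:spread}.

\subsection{The Fourier majorant}

Let $j=10s$, $z=N^{1/(10j)}$ and $R=X^{1/(10j)}$. We sift separately by $\CQ_1=\CQ\cap(w,z]$ and $\CQ_2=\CQ\cap(N^{8j},R]$. Both weights are standard; compare \cite{GT06} and \cite[Appendix D]{GT10}.

\emph{Small primes.} Here $d,q$ denote squarefree products of primes in $\CQ_1$. Put
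$$\chi_d(m)=\prod_{p\mid d}\frac{1-p1_{p\mid m}}{p-1},\qquad J=\sum_{d\leq z}\frac1{\varphi(d)},\qquad\nu_1=\frac1J\Big(\sum_{d\leq z}\chi_d\Big)^2.$$
If $m$ has no prime factor in $\CQ_1$, then $\nu_1(m)=J$. The sum of $1/\varphi$ over all squarefree integers up to $z$ is at least $\log z$, so
$$J\geq\log z\prod_{p\leq z,\ p\notin\CQ_1}\Big(1-\frac1p\Big)\gg\frac{\varphi(W)}W(\log N)^\kappa.$$
The identity $\chi_p^2=\frac1{p-1}-\frac{p-2}{p-1}\chi_p$ gives
\begin{equation}\label{eq:nu1}
\nu_1(m)=\sum_{q\leq z^2}\beta_q\chi_q(m)=\sum_{q\leq z^2}\frac{\mu(q)\beta_q}{\varphi(q)}\sum_{a\in(\Z/q\Z)^\times}e(am/q),
\end{equation}
with $\beta_1=1$ and $|\beta_q|\leq d_3(q)$, the ternary divisor function. Thus the coefficient of $e(am/q)$ is $O(q^{-1/2})$, and the absolute values of all coefficients sum to $O(z^3)$.

\emph{Large primes.} Now let $d$ denote squarefree products of primes in $\CQ_2$. Fix a smooth real function $F$ supported on $[-1,1]$ with $F(0)=1$, and put
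$$\lambda(m)=\sum_{d\mid m}\mu(d)F\Big(\frac{\log d}{\log R}\Big),\qquad v=\prod_{p\in\CQ_2}\Big(1-\frac1p\Big)\asymp\Big(\frac{\log N}L\Big)^\kappa.$$
Write $\MM$ for the mean of a periodic function. By Fourier inversion, $\lambda(m)$ is the integral of $\lambda_t(m)=\prod_{p\in\CQ_2,\,p\mid m}(1-p^{-it/\log R})$ against a fixed Schwartz function of $t$. For fixed $a\geq1$,
$$\MM|\lambda_t|^a\leq v\exp\Big(O_a\Big(\sum_{p\leq R}\frac1p\min\Big(1,\frac{|t|\log p}{\log R}\Big)\Big)\Big)\ll_av(2+|t|)^{O_a(1)}.$$
So $\MM|\lambda|^a\ll_av$ by Minkowski's inequality. Also $\MM\lambda^2\geq v$, since $\lambda=1$ on integers with no prime factor in $\CQ_2$. The function $\nu_2=\lambda^2/\MM\lambda^2$ is therefore $\gg1/v$ on those integers, has mean $1$, and satisfies $\MM|\nu_2-1|^a\ll_av^{1-a}$.

We claim that for every real $\alpha$,
\begin{equation}\label{eq:moment}
\E_x\Big|\E_{y\in[N]}(\nu_2(x+Wy)-1)e(\alpha y)\Big|^{2j}\ll N^{-10}.
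\end{equation}
Consider $\E_x\prod_{i\leq2j}(\nu_2(x+Wy_i)-1)$. Replacing $\E_x$ by the mean over a period costs $O(v^{-2j}R^{4j}W/X)$. For $p\in\CQ_2$, the events $p\mid x+Wy$, for the distinct values $y$ among the $y_i$, are then disjoint and have probability $1/p$. Their joint law is within $O(p^{-2})$ in total variation of that of independent events. Summing over $p$, we can couple the values $\nu_2(x+Wy)$ with independent copies, with failure probability $O(N^{-8j})$. In both models the product has $L^2$ norm $O(v^{-2j})$, and $v\geq1/N$. So the two expectations differ by $O(N^{-2j})$.

In the independent model the expectation vanishes if some $y_i$ occurs only once. Otherwise it is $O(v^{a-2j})$, where $a\leq j$ is the number of distinct $y_i$. The left side of \eqref{eq:moment} is thus $O((Nv)^{-j})$, and the claim follows since $Nv\geq N^{1/s}$.

\emph{The majorant.} Let $\nu(y)=\nu_1(x+Wy)\nu_2(x+Wy)$. On $S$ we have $\nu\gg J/v\gg N/n$, uniformly in $w$. By Markov's inequality, with probability $1-O(1/N)$ the inner average in \eqref{eq:moment} is at most $N^{-1/j}=z^{-10}$ in modulus for all of the at most $N^2$ frequencies $\alpha=aW/q-\xi/N$. Assume this. Then the Fourier coefficients of $\nu$ are within $O(z^{-7})$ of those of $y\mapsto\nu_1(x+Wy)$.

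Let $\nu_{\leq Q}(y)$ be the part of \eqref{eq:nu1} with $q\leq Q$, evaluated at $x+Wy$. The fractions $aW/q$ are $z^{-4}$-separated modulo $1$. So at a given frequency $\xi$, all but one of them contribute $O(z^7/N)$ in total. Hence
$$\|\widehat\nu-\widehat{\nu_{\leq Q}}\|_\infty\ll Q^{-1/2}+z^{-7}.$$
Since $\nu_{\leq w}=1$, we get $\|\widehat\nu-1_{\{0\}}\|_\infty\ll w^{-1/2}$.

For \eqref{eq:restriction} we follow Bourgain \cite{Bou}. Let $P$ be the trigonometric polynomial there, and put $Q=|\Gamma|^2$ and $u=5t$. We may assume that $|\Gamma|\leq z$ and $Q^u\leq N$. The contribution of $\nu-\nu_{\leq Q}$ is $O(|\Gamma|)$. Since $|\chi_q(m)|=1/\varphi(q/(q,m))$, we have $|\nu_{\leq Q}(y)|\ll_uQ^{1/u}D(y)$, where $D(y)$ counts the divisors of $x+Wy$ up to $Q$. Moreover
$$\E D^u\leq\sum_{d_1,\dots,d_u\leq Q}\Big(\frac1{[d_1,\dots,d_u]}+\frac1N\Big)\ll_u(\log2Q)^{2^u}.$$
By H\"older's inequality,
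$$\E|\nu_{\leq Q}||P|^2\leq\|\nu_{\leq Q}\|_u\|P\|_\infty^{2/u}\|P\|_2^{2-2/u}\ll_uQ^{2/u}|\Gamma|^{1+1/u}=|\Gamma|^{1+1/t}.$$
This proves Proposition \ref{prop:sieve}.

\section{Proof of Proposition \ref{prop:new}}\label{sec:new}

\subsection{A model case}

We first describe the idea informally for $k=3$. Suppose that $g_2,g_3$ come from sets of density $1/U$. To estimate $g_2*g_3$ at a point, it should suffice to average over a random translate of a progression $P$ with about $U^2$ elements. Then $g_2*g_3$ is determined on a sumset $Q'+Q''$ by the values of $g_2$ on translates of $Q'+P$ and of $g_3$ on translates of $Q''+P$. A progression of length $M^2$ is a sum of two progressions of length $M$, so this shortens the description considerably. Similar splittings occur in communication complexity \cite{BGKL}.

If $g_2$ and $g_3$ are themselves built from a few convolutions, the step can be repeated. After $r$ rounds we need to know sets of density $1/U$ on about $N^{1/2^r}U^2$ points, which costs about $N^{1/2^r}U$ bits. We therefore show that only functions built from $r$ layers of convolutions are needed as tests, and then count such functions.

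From now on fix $U\in\CU$ and $r\geq2$ with $2^{-r}<\gamma/2$. We take $\sigma$ so small that $9r\sigma<\gamma/2$, $\sigma<1/10$ and $\ell^3\leq U^{1/2}$.

\subsection{A decreasing sequence of test families}

A \emph{datum} consists of an index $i$, subdensities $g_j\leq U$ for $j\neq i$ (its \emph{sources}), and a union $E$ of at most $\ell^3$ slabs of height at most $U^5$. When $k=4$ we also require that
\begin{equation}\label{eq:adapted}
g_j^{[a]}*g_{j'}^{[b]}(ax_j+bx_{j'})\leq3U^\theta\qquad(x\in\Sigma\setminus E)
\end{equation}
for all distinct $j,j'\neq i$ and all integers $0<|a|,|b|\leq2\ell$. By \eqref{eq:popular}, this can always be arranged by adding $O(\ell^2)$ slabs of height $U$ to $E$. The \emph{test} of the datum is $\min(1,\CD_{i,E})$.

Let $\CB_0$ be the set of densities bounded by $U$, and $\CM_0$ the set of subdensities bounded by $U$. Put $\eta=1/\log N$. For $j\geq1$ define the following classes.
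\begin{itemize}
\item $\CT_j$ is the set of tests of data with sources in $\CM_{j-1}$.
\item $\CB_j$ is the set of densities of the form
\begin{equation}\label{eq:form}
\min\Big(U,\exp\Big(\lambda+\eta\sum_{t\leq J}\pm\phi_t\Big)\Big),\qquad\phi_t\in\CT_j,\quad J\leq2\log^3N,\quad|\lambda|\leq2\log^2N.
\end{equation}
\item $\CM_j=\{h^\phi:h\in\CB_j,\ \phi\in\CT_j\}$.
\end{itemize}
Since $\CM_1\subset\CM_0$, induction shows that all three sequences are decreasing.

The next lemma is a standard boosting argument; compare \cite{BHK,TTV}.

\begin{lemma}\label{lem:boost}
For $g\in\CB_0$ and $j\geq1$ there is $h\in\CB_j$ with $h\approx g$ on $\CT_j$.
\end{lemma}

\begin{proof}
For real $\psi$ put $\Phi(\psi)=\max_{h\in\CB_0}(\langle h-g,\psi\rangle-\E h\log h)$. Then $\Phi(0)=0$, and the choice $h=g$ shows that $\Phi\geq-\log U$. The maximizer is $h_\psi=\min(U,e^{\lambda+\psi})$, where $|\lambda|\leq\|\psi\|_\infty$ because $\E h_\psi=1$. By first-order optimality and Pinsker's inequality, the value at any $h\in\CB_0$ is at most $\Phi(\psi)-\frac12\|h-h_\psi\|_1^2$. So for $|\phi|\leq1$,
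$$\Phi(\psi+\eta\phi)\leq\Phi(\psi)+\eta\langle h_\psi-g,\phi\rangle+\eta^2/2.$$
Start with $\psi=0$. As long as some $\phi\in\pm\CT_j$ has $\langle g-h_\psi,\phi\rangle>\eta$, add $\eta\phi$ to $\psi$. Each step lowers $\Phi$ by at least $\eta^2/2$, so there are at most $2\log^3N$ steps.
\end{proof}

\begin{lemma}\label{lem:chain}
If $g,g'\in\CB_0^k$, $g$ is free, and $g\approx g'$ on $\CT_r$, then $g'$ is free.
\end{lemma}

\begin{proof}
Call a tuple \emph{$j$-free} if it is free with trimmings in $\CM_j$ and slabs of height at most $U^5$. The tuple $g$ is $0$-free, since dropping the higher slabs changes $\Lambda_E$ by $O(\ell^2U^{4-5\theta})=o(1)$.

Suppose that a tuple $f$ is $j$-free, that $h\in\CB_{j'}^k$ with $j'\in\{j,j+1\}$, and that $f\approx h$ on $\CT_{j+1}$. We claim that $h$ is $j'$-free. Replace the trimmings of $f$ one at a time. At the $i$th step the other $k-1$ functions lie in $\CM_j$. After enlarging $E$ to ensure \eqref{eq:adapted}, they define a test $\phi\in\CT_{j+1}\subset\CT_{j'}$. Lemma \ref{lem:replace} lets us put $h_i^\phi\in\CM_{j'}\subset\CM_j$ in position $i$. This proves the claim.

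Let $g^{(0)}=g$, and for $j\geq1$ choose $g^{(j)}\in\CB_j^k$ with $g^{(j)}\approx g$ on $\CT_j$. Define $g'^{(j)}$ in the same way. Since the classes decrease, the claim applies to each consecutive pair in the sequence
$$g^{(0)},g^{(1)},\dots,g^{(r-1)},g'^{(r-1)},\dots,g'^{(1)},g'^{(0)}.$$
The hypothesis on $\CT_r$ is used for the middle pair.
\end{proof}

It remains to approximate $\CT_r$ uniformly by a small family.

\subsection{Evaluating a test on a random progression}

Consider a datum, with $i=1$ to simplify notation. In this subsection we allow the constant $3$ in \eqref{eq:adapted} to be $4$, and we do not use the bound on the means of the sources. Write $D=\CD_{1,E}$ and $\Sigma_x=\{y\in\Sigma:y_1=x\}$. The function $F_0(y)=1_{y\notin E}\prod_{j\geq2}g_j(y_j)$ has mean $D(x)$ on $\Sigma_x$.

Let $R$ be the set of the $\ell^{k-2}$ integer vectors $(0,v_2,\dots,v_k)$ with sum zero and $0\leq v_j<\ell$ for $2\leq j<k$. Let $d_0$ be least with $\ell^{d_0}\geq U^{1+\theta}$, and put $d=d_0+\lceil4/\sigma\rceil$. Then $d=O(1)$ and
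\begin{equation}\label{eq:size}
\ell^d\ll U^{1+\theta}N^{5\sigma}.
\end{equation}
For $\mathbf z\in G^d$ define $F_m(y)=\E_{v\in R}F_{m-1}(y+z_mv)$ for $1\leq m\leq d$. Call $\mathbf z$ \emph{good} for the datum if
\begin{equation}\label{eq:good}
\E_{y\in\Sigma_x}F_d(y)^2\leq10N^{2\sigma}(D(x)+D(x)^2)\qquad\text{for all }x\in G.
\end{equation}
We need this for every $x$. To get it we expose the directions one at a time, as in the analysis of linear hashing in \cite{ADMPT}.

\begin{lemma}\label{lem:good}
A uniformly random $\mathbf z$ is good with probability $1-O(1/N)$.
\end{lemma}

\begin{proof}
Fix $x$, write $D=D(x)$ and $\Omega=N^\sigma$, and work in $L^2(\Sigma_x)$. For non-zero $v\in R-R$, let $\Pi_v$ denote averaging along the lines in direction $v$. Put $e_m=\|F_m\|_2^2$ and $e_m^v=\|\Pi_vF_m\|_2^2$. Both are non-increasing in $m$, and $e_0\leq U^{k-1}D$.

Expand $e_m$ as an average over pairs in $R$, and separate the equal pairs. This gives
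$$e_m=\ell^{-(k-2)}e_{m-1}+Y_m,\qquad Y_m\geq0,\quad\E_{z_m}Y_m\leq\max_ve_{m-1}^v.$$
If $k=3$, then $e_m^v=D^2$ for all $m$ and $v$. If $k=4$, a proportion at most $1/\ell$ of the pairs in $R$ differ by a multiple of $v$ modulo $N$. For any other pair, the difference and $v$ span $\Sigma_0$. Hence
$$e_m^v\leq\ell^{-1}e_{m-1}^v+Y_m^v,\qquad Y_m^v\geq0,\quad\E_{z_m}Y_m^v\leq D^2.$$

We also need a bound for $e_0^v$ when $k=4$. The vector $v$ has two non-zero coordinates $v_j,v_{j'}$. Put $a=v_{j'}$ and $b=-v_j$. On a line in direction $v$ the quantity $ay_j+by_{j'}$ is constant, and the mean of $g_j(y_j)g_{j'}(y_{j'})$ is the value of $g_j^{[a]}*g_{j'}^{[b]}$ at that constant. By \eqref{eq:adapted} this is at most $4U^\theta$, unless the line lies in $E$. Bounding the third source by $U$, we get $\Pi_vF_0\leq T:=4U^{1+\theta}$, so $e_0^v\leq TD$.

Call step $m$ bad if $Y_m$ or some $Y_m^v$ exceeds $\Omega$ times the stated bound for its expectation. Conditionally on the earlier steps, this has probability $O(\ell^2/\Omega)\leq N^{-\sigma/2}$. So with probability $1-O(N^{-2})$ at least $d_0$ steps are not bad. By induction, after $p$ steps that are not bad we have $e_m\leq U^2D\ell^{-p}+2\Omega D^2$ if $k=3$. If $k=4$ we have
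$$e_m^v\leq TD\ell^{-p}+2\Omega D^2,\qquad e_m\leq U^3D\ell^{-2p}+2\Omega(TD\ell^{1-p}+2\Omega D^2).$$
Taking $p=d_0$ gives \eqref{eq:good} at $x$. A union bound over $x$ finishes the proof.
\end{proof}

Given $\mathbf z$, put $P=\{\sum_mt_mz_m:|t_m|\leq2\ell\}$ and $M=\lceil N^{1/2^r}\rceil$. For $0\leq j\leq r$, a \emph{box of order $j$} is a set
$$x_0+q\cdot\{0,1,\dots,M^{2^j}-1\}+(r-j)P\qquad(x_0,q\in G),$$
where $mP$ is the $m$-fold sumset and $0P=\{0\}$. The group $G$ is a box of order $r$. By \eqref{eq:size}, a box of order $0$ has $O(MU^{1+\theta}N^{5\sigma})$ elements.

Let $\mathbf z$ be good for the datum, and let $Q$ be a box of order $j\geq1$. Splitting its progression in base $M^{2^{j-1}}$, write $Q=Q'+Q''$, where $P-Q'$ and $P-Q''$ lie in boxes of order $j-1$. For each $x\in Q$ fix a representation $x=x'+x''$. Put $y(x)=(x,-x',-x'',0)\in\Sigma_x$, omitting the last coordinate if $k=3$.

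For uniformly random $a\in\Sigma_0$, the number $F_d(y(x)+a)$ has mean $D(x)$, and its second moment is bounded by \eqref{eq:good}. It involves the sources only on the sets
\begin{equation}\label{eq:boxes}
a_2-Q'+P,\qquad a_3-Q''+P,\qquad a_4+P\ \ (\text{if }k=4).
\end{equation}
These do not depend on $x$, and each lies in a box of order $j-1$.

Average over $\lceil N^{3\sigma}\rceil$ independent choices of $a$, and cap the result at $1$. Before capping, the variance is $O(N^{-\sigma}(D(x)+D(x)^2))$. Apply Chebyshev's inequality separately for $D(x)\leq2$ and $D(x)>2$. It shows that the capped average is within $N^{-\sigma/4}$ of $\min(1,D(x))$ with probability $1-O(N^{-\sigma/2})$. Finally take the median of $2\lceil\log N\rceil+1$ independent repetitions. We call this function of $x\in Q$ the \emph{local estimate}. It has three properties.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$ it is within $N^{-\sigma/4}$ of the test everywhere on $Q$.
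\item[(b)] It is determined by $i$, $E$, the $N^{3\sigma+o(1)}$ choices of $a$, and the values of the sources on the corresponding sets \eqref{eq:boxes}.
\item[(c)] If each of those values is multiplied by a factor in $[e^{-\alpha},e^\alpha]$, it changes by $O(\alpha)$.
\end{enumerate}

\subsection{Counting the tests}

First we replace the sources in the bottom layer by sets. Given a datum, replace each source $g_j$ in turn by $U1_{B_j}$, where $B_j$ contains each $y$ independently with probability $g_j(y)/U$. At each stage, the affected values of $\CD_{i,E}$ and of the convolutions in \eqref{eq:adapted} are sums of independent non-negative terms of size $O(U^2/N)$. This is a fixed negative power of $N$. By Bernstein's inequality, with probability $1-o(1)$ each such value $t$ changes by at most $N^{-c}(1+t)$, for some fixed $c>0$, and also $|B_j|\leq2N/U$. So the test changes uniformly by $O(N^{-c})$, and \eqref{eq:adapted} holds with constant $4$. For each test in $\CT_1$, choose one such \emph{rounded datum}.

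Let $\CT_1(\mathbf z)$ consist of the tests in $\CT_1$ for whose rounded datum $\mathbf z$ is good. For $j\geq2$, let $\CT_j(\mathbf z)$ consist of the tests in $\CT_j$ having a datum for which $\mathbf z$ is good and whose sources are built from tests in $\CT_{j-1}(\mathbf z)$. The construction of any one test in $\CT_r$ involves $(\log N)^{O(r)}$ data. So by Lemma \ref{lem:good},
\begin{equation}\label{eq:union}
\CT_r=\bigcup_{\mathbf z\in G^d}\CT_r(\mathbf z).
\end{equation}

\begin{lemma}\label{lem:bits}
Fix $A>0$ and $1\leq j\leq r$. Given $\mathbf z$ and a box $Q$ of order $j$, the restriction to $Q$ of any test in $\CT_j(\mathbf z)$ can be specified, with uniform error $(\log N)^{-A}$, using at most $U^\theta MN^{9j\sigma}$ bits.
\end{lemma}

\begin{proof}
We specify a local estimate that satisfies (a). The index $i$, the set $E$ and the choices of $a$ require at most $(\ell^3U^{1/2}+N^{3\sigma})N^{o(1)}$ bits, because all slabs have height at most $U^5$.

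For $j=1$ use the rounded datum. Each set in \eqref{eq:boxes} is a uniformly random translate of a subset of a box of order $0$. So the expected total number of elements of the sets $B_2,\dots,B_k$ that lie in them is at most $U^\theta MN^{8\sigma+o(1)}$. By Markov's inequality, there is an outcome that satisfies (a) and has at most twice the expected number. We list those elements, at $O(\log N)$ bits each.

For $j\geq2$, each source is $h^\phi$ with $h$ of the form \eqref{eq:form}. Its logarithm changes by $O(\alpha\log^2N)$ when $\lambda$ and the $O(\log^3N)$ tests involved change by at most $\alpha$. By (b) and (c), it is enough to specify the numbers $\lambda$, and those tests on $N^{3\sigma+o(1)}$ boxes of order $j-1$, with error $(\log N)^{-A-3}$. By induction this takes at most $U^\theta MN^{9(j-1)\sigma+3\sigma+o(1)}$ bits.
\end{proof}

Apply the lemma with $j=r$, $Q=G$ and $A=1$. Let $\CF_U$ consist of all translates of the resulting approximations, for all $\mathbf z\in G^d$. By our choice of $r$ and $\sigma$, we have $\log|\CF_U|\leq U^\theta N^\gamma$. By \eqref{eq:union}, every member of $\CT_r$ is uniformly within $1/\log N$ of a member of $\CF_U$. Proposition \ref{prop:new} now follows from Lemma \ref{lem:chain}.

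\section{The transference argument}\label{sec:transference}

\subsection{The dense model: Proof of Lemma \ref{lem:model}}

We use the minimax argument of \cite{Gow,RTTV}. By sampling, every convex combination of $\pm\CF$ is uniformly within $\eps/4$ of an average $\psi$ of $O(\eps^{-2}\log N)$ members of $\pm\CF$. Let $\CC$ be the family of all sets $\{\psi>t\}$, for such $\psi$ and real $t$. Lemma \ref{lem:spread}(1) applies with $K\ll H\eps^{-2}\log N$. With probability $1-O(1/N)$, every admissible $f$ therefore satisfies
$$\langle f,1_C\rangle\leq U|C|/N+O(K/n)\qquad(C\in\CC),$$
where $1\leq U=K^\kappa N^{o(1)}$ and $K/n=o(\eps)$.

Given $\psi$, there are a number $t\in[-1,1]$ and a density $h\leq U$ that equals $U$ on $\{\psi>t\}$ and vanishes on $\{\psi<t\}$. Then
$$\langle f,\psi\rangle\leq t+\int_t^1\langle f,1_{\psi>y}\rangle\,dy\leq t+U\,\E\max(\psi-t,0)+o(\eps)=\langle h,\psi\rangle+o(\eps).$$
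So for each convex combination $\psi'$ of $\pm\CF$, some density $h\leq U$ has $\langle f-h,\psi'\rangle\leq\eps$. By the minimax theorem, one $h$ works for all $\psi'$. We used only \eqref{eq:spread}, which is invariant under dilation, so the same holds for $c_iS$. \qed

\subsection{The first models: Proof of Lemma \ref{lem:first}}

Put $b_i=\lceil N^{1/(s-1)+i\tau/(s+1)}\rceil$ for $1\leq i\leq s$. Consider $s-1$ lists, each of $b_i$ entries that are either elements of $G$ or blank. Let $D'(x)$ be $Nb_i^{-(s-1)}$ times the number of ways to choose a non-blank entry from each list so that the sum is $-x$. Let $\CF_i$ be the family of all functions $\min(1,D')$ obtained in this way. Then $\log|\CF_i|\ll b_i\log N$.

Apply Lemma \ref{lem:model} to $\CF\cup\CF_i$ with $\eps=1/\log N$. It gives densities $h_i\leq b_i^\kappa N^{o(1)}\leq U_0$ with $h_i\approx f_i$ on $\CF\cup\CF_i$. We may also assume the conclusion of Lemma \ref{lem:spread}(2). Since the $A_i$ are disjoint, it shows that a convolution of $m\leq s-2$ different $f_i$ is $O(N/n^m)$. For $m=0$ the convolution is $N1_{\{0\}}$, and the bound still holds.

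We replace $f_1,\dots,f_s$ in order. At step $i$ the other functions are $g_j=h_j^*$ for $j<i$ and $g_j=f_j$ for $j>i$. Let $D=\CD_i$ be their dual function. For each $j\neq i$, fill a list with $b_i$ independent entries, each equal to $y\in G$ with probability $g_j(y)/N$ and blank otherwise. Then $\E D'(x)=D(x)$. Classify pairs of choices by the set $I$ of lists in which they use the same position. This gives
$$\operatorname{Var}D'(x)\leq D(x)\sum_{\emptyset\neq I\subset[s]\setminus\{i\}}b_i^{-|I|}\|g_I\|_\infty,$$
where $g_I$ is the convolution of the $g_j$ with $j\notin I\cup\{i\}$. If one of these has $j<i$, the term is at most $b_{i-1}N^{o(1)}/b_i=o(1)$. Otherwise it is $O(Nn^{-(s-1-|I|)}b_i^{-|I|})=O(Nb_i^{-(s-1)})=o(1)$.

Thus $\operatorname{Var}D'(x)\leq o(1)D(x)$. By Chebyshev's inequality, $\E\min(1,D'(x))=\min(1,D(x))+o(1)$ uniformly in $x$. So $\phi=\min(1,D)$ is uniformly within $o(1)$ of the convex hull of $\CF_i$, and $\langle h_i-f_i,\phi\rangle=o(1)$. By Lemma \ref{lem:replace} we may replace $f_i$ by $h_i^*=h_i^\phi$. \qed

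\section{Proof of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
\emph{Parameters.} Let $k=\min(s,4)$. Since $\kappa\theta<1$, we can fix $\zeta\in(0,1)$ with $\rho:=\kappa(\theta+4\zeta)<1$. With $U_0$ as in Lemma \ref{lem:first}, put
$$U_l=U_0^{\rho^l},\qquad\eps_l=U_l^{-\zeta}.$$
Since $\tau$ is small, we have $U_0\leq N^{1/2-c}$ and $n^\rho\leq N^{1/(s-1)-c}$ for a fixed $c>0$. Fix an integer $t\geq2+3/\zeta$. Then fix integers $l_1>\dots>l_k\geq1$ such that
\begin{equation}\label{eq:levels}
\eps_{l_k}^{-1}\leq N^{1/C_{3t}},\qquad U_{l_i}\leq\eps_{l_j}^{-1/10}\quad(i<j).
\end{equation}
Apply Proposition \ref{prop:new} with $\CU=\{U_0,\dots,U_{l_1}\}$ and $N^\gamma=U_{l_1}^\zeta$, taking $\sigma$ so small that $\ell^{10}\leq U_{l_1}$. All these choices are deterministic.

Below we use Definition \ref{def:conditions}(2) and Lemmas \ref{lem:model} and \ref{lem:first} a bounded number of times. Their conclusions all hold with probability $1-O(1/N)$. Suppose that they hold, and that, along a sequence of $N$, some $A\subset S$ with $|A|\geq\delta n$ has no proper solution.

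Put $f=(N/|A|)1_A$. Partition $A$ at random into $A_1,\dots,A_s$, and put $f_i=(N/|A_i|)1_{c_iA_i}$. By Hoeffding's inequality we can arrange that $|A_i|\gg n$ and $\widehat{f_i}(\xi)=\widehat f(c_i\xi)+o(1)$ uniformly in $\xi$. Since the parts are disjoint, $\Lambda(f_1,\dots,f_s)=0$.

\emph{Lowering the height.} Let $h_i^{(0)}$ be given by Lemma \ref{lem:first} with $\CF=\CF_{U_0}$. For $1\leq l\leq l_1$, apply Lemma \ref{lem:model} to $f_i$ with accuracy $\eps_l$. As tests take $\CF_{U_{l-1}}$, $\CF_{U_l}$, and the real and imaginary parts of all characters. Here $H\ll U_{l-1}^{\theta+\zeta}$, so
$$H\eps_l^{-3}\ll U_0^{\theta+4\zeta}=n^{\rho+o(1)},\qquad(H\eps_l^{-2})^\kappa N^{o(1)}\leq U_l.$$
We obtain densities $h_i^{(l)}\leq U_l$.

Let $g^{(l)}$ be the $k$-tuple obtained from $(h_1^{(l)},\dots,h_s^{(l)})$ by convolving together the entries in positions $k,\dots,s$. Define $g^{(\infty)}$ from $(f_1,\dots,f_s)$ in the same way. A convolution of densities is an average of translates of any one factor, and the families $\CF_U$ are translation-invariant. Changing one factor at a time, we find for $l\geq1$ that
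$$g^{(l)}\approx g^{(\infty)}\approx g^{(l-1)}\ \text{ on }\CF_{U_{l-1}},\qquad\big\|\widehat{g_i^{(l)}}-\widehat{g_i^{(\infty)}}\big\|_\infty\ll\eps_l.$$

The tuple $g^{(0)}$ is free by Lemma \ref{lem:first}. By Proposition \ref{prop:new}, so are $g^{(1)},\dots,g^{(l_1)}$. Now keep the first entry fixed, and move the other entries from index $l_1$ back to index $l_2$, one step at a time. The step from $l$ to $l-1$ preserves freeness, by Proposition \ref{prop:new} at height $U_{l-1}$. Next keep the first two entries fixed, and so on. We conclude that $(g_1^{(l_1)},\dots,g_k^{(l_k)})$ is free. Let $g=(g_1,\dots,g_k)$ be its trimmings and $E$ the union of slabs, so that $\Lambda_E(g)=o(1)$.

\emph{Fourier estimates.} Let $\eta>0$ be a small constant. In the rest of the proof, implied constants do not depend on $\eta$ or $\omega$ unless indicated. Define $2<q_0<q<3$ by $2/q_0=1-1/(3t)$ and $2/q=1-1/(2t)$. Put $\lambda_i=\eps_{l_i}^{1/3}$.

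Let $\lambda\geq\lambda_i$, and let $\Gamma$ be a set of at most $1/\eps_{l_i}$ frequencies at which $|\widehat{g_i}|\geq\lambda$. Let $P$ be the trigonometric polynomial on $\Gamma$ whose coefficients are the phases of $\widehat{g_i}$. The function $g_i^{(\infty)}$ is an average of translates of a dilate of a function that is $O(\nu)$. So Cauchy--Schwarz and \eqref{eq:restriction} give
$$\lambda^2|\Gamma|^2\leq\E g_i^{(l_i)}|P|^2\leq\E g_i^{(\infty)}|P|^2+O(\eps_{l_i}|\Gamma|^2)\ll|\Gamma|^{1+1/(3t)}.$$
Thus $|\Gamma|\ll\lambda^{-q_0}$. This is $o(1/\eps_{l_i})$, so the bound holds for the whole set $\{|\widehat{g_i}|\geq\lambda\}$. Write $\widehat{g_i}=\alpha_i+\beta_i$, where $\alpha_i$ is the restriction to $\{|\widehat{g_i}|\geq\lambda_i\}$. Using $\|\widehat{g_i}\|_2^2\leq U_{l_i}$ and $\lambda_i^{t-2}U_{l_i}\leq1$, we obtain
\begin{equation}\label{eq:norms}
\|\alpha_i\|_q\ll1,\qquad\|\widehat{g_i}\|_t\ll1,\qquad\|\beta_i\|_{2t}\ll\lambda_i^{1/2},\qquad\|\widehat{g_i}1_{|\widehat{g_i}|\leq\eta}\|_{2t}\ll\eta^{1/2}.
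\end{equation}
Also $\lambda_jU_{l_i}=o(1)$ for $i<j$, by \eqref{eq:levels}.

\emph{Removing the slabs.} Suppose that $k=4$. Let $i<j$ and $a,b\neq0$, and consider the Fourier transform $\widehat{g_i}(a\xi)\widehat{g_j}(b\xi)$ of $g_i^{[a]}*g_j^{[b]}$. The part involving $\beta_j$ has $\ell^2$ norm at most $\lambda_jU_{l_i}^{1/2}=o(1)$. Since $1/q+1/(2t)\geq1/2$, the part involving $\alpha_j$ has $\ell^2$ norm $O(1)$, and its restriction to $|\widehat{g_i}(a\xi)|\leq\eta$ has $\ell^2$ norm $O(\eta^{1/2})$. Only $O_\eta(1)$ other frequencies exist. So $\|g_i^{[a]}*g_j^{[b]}\|_2\ll1$, and this convolution is the sum of a function bounded by $O_\eta(1)$ and a function of $L^2$ norm $O(\eta^{1/2})+o(1)$.

Let $E_{ij}$ be the union of the slabs of $E$ that involve the variables $x_i,x_j$. Let $\mu$ be the subdensity of $x_i+x_j$ under the weight $1_{E_{ij}}g_i(x_i)g_j(x_j)$ on $G^2$. Then $\mu\leq g_i*g_j$, so $\|\mu\|_2\ll1$. Applying Cauchy--Schwarz to each slab gives $\|\mu\|_1\ll\ell^2U_{l_1}^{-\theta/2}=o(1)$. If $i',j'$ are the other two indices, then $E_{ij}$ contributes to $\Lambda(g)$ the amount
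$$\E_y\,\mu(y)\,g_{i'}*g_{j'}(-y)=O(\eta^{1/2})+o(1).$$
For both values of $k$, therefore,
\begin{equation}\label{eq:small}
\sum_\xi\prod_{i\leq k}\widehat{g_i}(\xi)=\Lambda(g)=O(\eta^{1/2})+o(1).
\end{equation}

\emph{The main term.} Let $\Gamma=\{|\widehat{g_1}|>\eta\}$, so that $|\Gamma|\ll\eta^{-3}$. Split $\widehat{g_2}\widehat{g_3}=\widehat{g_2}\beta_3+\beta_2\alpha_3+\alpha_2\alpha_3$. By H\"older's inequality and \eqref{eq:norms},
\begin{align*}
\sum_{\xi\notin\Gamma}|\widehat{g_1}\widehat{g_2}\widehat{g_3}|
&\leq\lambda_3\|\widehat{g_1}\|_2\|\widehat{g_2}\|_2+\|\widehat{g_1}\|_q\|\beta_2\|_{2t}\|\alpha_3\|_q+\|\widehat{g_1}1_{G\setminus\Gamma}\|_{2t}\|\alpha_2\|_q\|\alpha_3\|_q\\
&\ll\lambda_3U_{l_2}+(\lambda_2U_{l_1})^{1/2}+\eta^{1/2}=\eta^{1/2}+o(1).
\end{align*}
Any fourth factor in \eqref{eq:small} is at most $1$ in modulus. Trimming changes Fourier coefficients by $o(1)$, so
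\begin{equation}\label{eq:major}
\sum_{\xi\in\Gamma}\prod_{i\leq s}\widehat f(c_i\xi)=O(\eta^{1/2})+o(1).
\end{equation}

We finish with Green's smoothing argument \cite{Gr}. By \eqref{eq:restriction}, as above, the set $\Delta=\{|\widehat f|\geq\eta^4\}$ has $O_\eta(1)$ elements. So the Bohr set $B=\{x:|e(x\xi/N)-1|\leq\eta^4\text{ for all }\xi\in\Delta\}$ has $\gg_\eta N$ elements. Let $\mu_B=(N/|B|)1_B$ and $F=f*\mu_B*\mu_B$. Then $\|\widehat F-\widehat f\|_\infty\leq2\eta^4$, and
$$F\ll\nu*\mu_B*\mu_B\leq1+\omega N/|B|\leq2$$
if $\omega$ is small in terms of $\eta$. Outside $\Gamma$ we have $|\widehat F(c_1\xi)|\leq\eta+o(1)$. Parseval's identity and \eqref{eq:major} now give
$$\E_{c_1x_1+\dots+c_sx_s=0}\prod_iF(x_i)=\sum_\xi\prod_i\widehat F(c_i\xi)=O(\eta^{1/2})+o(1).$$
But $F$ is a bounded density, so $F\geq1/2$ on $\gg N$ points. Every subset of $[N]$ of size $\gg N$ contains $\gg N^{s-1}$ solutions of \eqref{eq:main}, by the counting form of Roth's theorem \cite{FGR}. The left side is therefore $\gg1$, which is a contradiction for small $\eta$.
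\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sifted}]
Choose $\tau$ so small that Theorem \ref{thm:relative} applies and the prime $N$ in \eqref{eq:N} is $O(L^{B+\eps/2})$. Choose $\omega$ as in Theorem \ref{thm:relative}, with $\delta/(2C)$ in place of $\delta$, where $C=2\sum|c_i|$. Then choose $w$ as in Proposition \ref{prop:sieve}. This order is legitimate because the constants $C_t$ do not depend on $w$.

Some reduced class $b\pmod W$ contains at least $|A|/\varphi(W)$ elements of $A$. With $x$ and $S$ as in Section \ref{sec:sieve}, put
$$A_x=\{1\leq y\leq N/C:x+Wy\in A\}\subset S.$$
Then $\E_x|A_x|\geq(1-o(1))\delta n/C$. The exceptional event of Theorem \ref{thm:relative} contributes $O(1)$ to this expectation. So some non-exceptional $x$ has $|A_x|\geq\delta n/(2C)$, and $A_x$ contains a proper solution $(y_i)$ modulo $N$. Since $|\sum c_iy_i|<N$, it is a solution in the integers. The numbers $x+Wy_i$ form a proper solution in $A$, of diameter at most $WN\leq L^{B+\eps}$.

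For the second statement, let $M=L^{B-\eps}$. Up to translation there are $O(M^{s-2})$ proper solutions of diameter at most $M$. By \eqref{eq:large-sieve} with $W=1$ and $K=s$, each has at most $XL^{-\kappa s+o(1)}$ translates inside $\CS_\CQ(X)$. The total is at most $XL^{-\kappa-(s-2)\eps+o(1)}$. Delete one element from each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes} and Corollary \ref{cor:squares}]
For Theorem \ref{thm:primes}, take $\CQ=\CP$ in Theorem \ref{thm:sifted} and discard the primes up to $\sqrt X$.

For the corollary, let $\CQ$ be the primes congruent to $3$ modulo $4$, so that $\kappa=1/2$, and use the equation $x_1-2x_2+x_3=0$. Every sum of two squares has the form $q^2m$, where $m$ has no prime factor in $\CQ$. By Landau's theorem there are $\asymp Y/\sqrt{\log Y}$ such $m\leq Y$. So the integers $q^2m\leq X$ with $q>Q$ number $O(X/(Q\sqrt L)+X^{3/4})$. Hence for some $q=O_\delta(1)$, the given set contains $q^2m$ for $\gg_\delta X/\sqrt L$ values $m\in\CS_\CQ(X)$. Apply Theorem \ref{thm:sifted} to these values, with $\eps/2$ in place of $\eps$.

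In both results, optimality follows from the second statement of Theorem \ref{thm:sifted}.
\end{proof}

\end{document}
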